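\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\oo}{\mathcal O}
\newcommand{\e}{\mathcal E}
\newcommand{\f}{\mathcal F}
\newcommand{\g}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}

\title{A short proof of the Krichever correspondence\\ for algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osipov's Krichever map attaches two subspaces
$B\subset k((z_1))\ldots((z_n))$ and
$W\subset k((z_1))\ldots((z_n))^{\oplus r}$
to a projective Cohen--Macaulay scheme with a flag of ample divisors, a vector
bundle, and formal coordinates and a trivialization at the last point of the
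flag. These subspaces determine the original data, as well as complexes which
compute the cohomology of the structure sheaf and of the bundle.

We give a short proof of this theorem in every dimension and over any field.
Its main step is one induction on the dimension, in which we compare leading
coefficients with respect to $z_n$. Serre duality, comparison theorems for
formal functions and acyclic sheaves of adeles are not needed.
\end{abstract}

\section{Introduction}

Take a vector bundle on a projective curve and expand its sections over the
complement of a smooth point into Laurent series at that point. The result is a
subspace of $k((z))^{\oplus r}$. This construction comes from the work of
I.~M.~Krichever on integrable systems (\cite{Kr}; see also \cite{SW},
\cite{Mu}). A.~N.~Parshin extended it to surfaces \cite{P}, and D.~V.~Osipov to
all dimensions \cite{O}.

In dimension $n$ the point is replaced by a flag
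$X=Y_0\supset\ldots\supset Y_n$, and $k((z))$ by the $n$-dimensional local
field $K=k((z_1))\ldots((z_n))$. A bundle $\f$ gives groups $A_\sigma(\f)$,
$\sigma\subset\{0,\ldots,n\}$, from which the restricted adelic complex $A(\f)$
is built. All of them map to $V=K^{\oplus r}$. The subspace $W\subset V$ is the
image of $A_{\{0,\ldots,n-1\}}(\f)$, and $B\subset K$ is the same subspace for
$\oo_X$. Osipov's theorem \cite[Theorem~6]{O} says that the complexes and the
geometric data can be recovered from $(B,W)$. The difficult point is that
$A_\sigma(\f)$, for $n\notin\sigma$, is the intersection of $W$ with a
coordinate subspace of $V$.

In this work we reprove that theorem, and we treat the difficult point as
follows. By induction, the leading coefficient of an element of the
intersection belongs to the corresponding group on $Y_1$. We lift this
coefficient to $X$, subtract, and repeat. Lifting can fail only when the group
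on $Y_1$ is a space of global sections, and then only in finitely many degrees.
Thus in this case $H^0(X\setminus Y_1,\f)$ has finite codimension in the
intersection, and a regular sequence of length two shows that the codimension
is zero.

In \S2 we collect three elementary lemmas.
In \S3 we define the functors $A_\sigma$.
In \S4 we find the cohomology of $A(\f)$ by evaluating $A$ on injective
sheaves.
In \S5 we carry out the induction and deduce Osipov's theorem, which is
Theorem~\ref{main} below.

Note what this replaces in \cite{O}. There the $A_\sigma$ are global sections of
sheaves, whose acyclicity is proved by means of \v Cech cohomology and Cartan's
lemma. Embeddings and intersections are the subject of two separate theorems.
Their proofs use nested inductions over the infinitesimal neighbourhoods of the
$Y_i$, and a comparison of formal and global sections which rests on Serre
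duality. We know of no other proof in arbitrary dimension: the later papers
\cite{BuG} and \cite{Ba}, which study intersections of the full adelic groups,
refer to \cite{O} for the restricted ones.

Note also what we take from earlier work, although no result of \cite{O} is
assumed. The functors and the statements of the three theorems are Osipov's. So
is the cancellation of terms in pairs in \S4. The exactness argument in \S3 is
the usual one for adeles (\cite{Be}, \cite{Hu}, \cite{O}). Writing the
$A_\sigma$ as composites follows the language of fracture cubes (see
\cite{BaG}, \cite{BK}). On surfaces, the filtration by powers of the divisor
and the action of the ring $H^0(X\setminus Y_1,\oo_X)$ already occur in
\cite[Proposition~2]{P}, where they are combined with the vanishing of $H^1$ for
negative twists; see also \cite[\S2.6.5]{KZ}. The reconstruction by means of
$\Proj$ is that of \cite{P} and \cite{O}.

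\medskip
We use the following notation. The set of integers $i$ with $a\le i\le b$ is
$[a,b]$, and $\sharp\sigma$ is the cardinality of $\sigma$. Direct limits are
filtered. For a flag of closed subschemes $X=Y_0\supset\ldots\supset Y_n$ we
put $Y_{n+1}=\varnothing$ and $U_i=Y_i\setminus Y_{i+1}$, and we write
$J_i\subset\oo_X$ for the ideal of $Y_i$. In particular, $J_0=0$.

\section{Auxiliary lemmas}

We use three basic properties of Cohen--Macaulay rings \cite[\S17]{Ma}: they
have no embedded primes; their quotients by non-zero-divisors are
Cohen--Macaulay; and a proper ideal of height $h$ contains a regular sequence
of length $h$. The first lemma is a form of the algebraic Hartogs principle.

\begin{lemma}\label{hartogs}
Let $R$ be a Cohen--Macaulay domain of finite type over a field $k$, with
$\dim R\ge2$. Let $P$ be a torsion free $R$-module and $M\subset P$ a
projective submodule. If $\dim_kP/M<\infty$, then $M=P$.
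\end{lemma}

\begin{proof}
Suppose that $M\ne P$. The annihilator of $P/M$ is then a proper ideal of
finite codimension in $R$. Its height is $\dim R$, so it contains a regular
sequence $a,b$. For $v\in P$ we have $av,bv\in M$ and $b(av)=a(bv)\in aM$. As
$M$ is projective, $b$ acts injectively on $M/aM$. Hence $av\in aM$, and
$v\in M$ because $P$ has no torsion. This is a contradiction.
\end{proof}

\begin{lemma}\label{negative}
Let $\e$ be a vector bundle and $L$ an ample line bundle on an integral
projective $k$-scheme $Y$ of positive dimension. Then
$H^0(Y,\e\otimes L^{-m})=0$ for $m\gg0$.
\end{lemma}

\begin{proof}
For some $a$ the bundle $\e^\vee\otimes L^a$ is globally generated, so $\e$
embeds into a finite sum of copies of $L^a$. Negative powers of $L$ have no
non-zero sections on $Y$.
\end{proof}

\begin{lemma}\label{integral}
Let $X=Y_0\supset\ldots\supset Y_n$ be a flag on a projective Cohen--Macaulay
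$k$-scheme of pure dimension $n$. Suppose that $Y_{i+1}$ is an ample Cartier
divisor on $Y_i$ for $i<n$, and that $Y_n$ is a $k$-point $x$ at which all the
$Y_i$ are smooth. Then each $Y_i$ is an integral Cohen--Macaulay scheme of
dimension $n-i$, and each $U_i$ is affine.
\end{lemma}

\begin{proof}
Passing to a Cartier divisor preserves the Cohen--Macaulay property and lowers
the pure dimension by one, and the complement of an ample divisor is affine. We
prove integrality by descending induction on $i$, starting from $Y_n=\Spec k$.
For $i<n$, an irreducible component of $Y_i$ is projective of positive
dimension, so it does not lie in $U_i$. It therefore meets $Y_{i+1}$ in
dimension $n-i-1$, and so contains $Y_{i+1}$ and $x$. Since $x$ is a smooth
point, $Y_i$ is irreducible and generically reduced. Having no embedded
components, it is reduced.
\end{proof}

\section{The functors and their first properties}

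In \S3 and \S4, $X$ is any noetherian separated scheme with a flag
$X=Y_0\supset\ldots\supset Y_n$ such that all $U_i$ are affine. Let $u_i$ be
the open embedding $X\setminus Y_{i+1}\hookrightarrow X$, and put
$\ell_i=(u_i)_*u_i^*$.

We consider additive functors $T$ from quasicoherent sheaves on $X$ to abelian
groups which commute with direct limits. An example is $\Gamma=H^0(X,\cdot)$.
It suffices to define such functors, and morphisms between them, on coherent
sheaves; one extends them by taking the direct limit over coherent subsheaves.

\begin{defn}
For such a functor $T$ and $i\in[0,n]$, define $L_iT$ on coherent sheaves by
$$
(L_iT)(\g)=\varprojlim_m T\bigl(\ell_i(\g/J_i^m\g)\bigr).
$$
For $\sigma=\{i_0<\ldots<i_p\}\subset[0,n]$ put
$A_\sigma=L_{i_0}L_{i_1}\cdots L_{i_p}\Gamma$. In particular,
$A_\varnothing=\Gamma$.
\end{defn}

The maps $\g\to\ell_i(\g/J_i^m\g)$ give a morphism $T\to L_iT$, natural in $T$.
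Inserting these morphisms, we obtain $A_\sigma\to A_{\sigma'}$ for
$\sigma\subset\sigma'$. By naturality, the order of insertion does not matter.
Since $\Gamma$ commutes with projective and direct limits of sheaves, these are
exactly the groups and the maps of \cite[\S\S3--4]{O}.

Two properties can be read off from the definition.
\begin{itemize}
\item \emph{Restriction.} If $\tau\subset[1,n]$ and $\g$ is a sheaf on $Y_1$,
then $A_\tau(\g)$ is the group defined by the flag
$Y_1\supset\ldots\supset Y_n$ on $Y_1$. (We keep the labels $1,\ldots,n$ for
this flag.)
\item \emph{Products.} A natural pairing
$T(\g)\otimes T(\h)\to T(\g\otimes\h)$ induces one for $L_iT$, term by term in
the projective limit. Starting from $\Gamma$, we get pairings for all
$A_\sigma$, compatible with the maps $A_\sigma\to A_{\sigma'}$.
\end{itemize}

\begin{prop}\label{exact}
Let $\sigma\ne\varnothing$.
\begin{enumerate}
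\item The functor $A_\sigma$ is exact.
\item If $0\notin\sigma$ and $\g$ is coherent, then
$A_\sigma(\g)=\varprojlim_l A_\sigma(\g)/A_\sigma(J_1^l\g)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $i=\min\sigma$ and $T=A_{\sigma\setminus\{i\}}\circ\ell_i$, so that
$A_\sigma(\g)=\varprojlim_mT(\g/J_i^m\g)$ for coherent $\g$.

1. The infinitesimal neighbourhoods of $U_i$ are affine
\cite[Ch.~III, Ex.~3.1]{Ha}, and so are their morphisms to the separated scheme
$X$. Hence $\ell_i$ and $\Gamma\circ\ell_i$ are exact on sheaves killed by a
power of $J_i$. By induction on $\sharp\sigma$, so is $T$. Given an exact
sequence $0\to\g'\to\g\to\g''\to0$ of coherent sheaves, we therefore have exact
sequences
$$
0\to T\bigl(\g'/(\g'\cap J_i^m\g)\bigr)\to T(\g/J_i^m\g)\to
T(\g''/J_i^m\g'')\to0 .
$$
The transition maps are surjective, so the projective limit is exact. By the
Artin--Rees lemma the filtrations $\g'\cap J_i^m\g$ and $J_i^m\g'$ are cofinal,
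so the left limit is $A_\sigma(\g')$. Finally, a short exact sequence of
quasicoherent sheaves is the direct limit of the sequences cut out by the
coherent subsheaves of its middle term.

2. By item~1, the right side equals
$\varprojlim_{l,m}T\bigl(\g/(J_1^l+J_i^m)\g\bigr)$. The pairs with $l=m$ are
cofinal, and $J_1^m\subset J_i^m$.
\end{proof}

\section{The complex and its cohomology}

For a quasicoherent sheaf $\g$, the complex $A(\g)$ has terms
$$
A^p(\g)=\bigoplus_{\sharp\sigma=p+1}A_\sigma(\g),\qquad 0\le p\le n .
$$
For $\sigma=\{i_0<\ldots<i_p\}$, the map
$A_{\sigma\setminus\{i_s\}}\to A_\sigma$ enters the differential with the sign
$(-1)^s$. Adding $A_\varnothing(\g)=\Gamma(\g)$ in degree $-1$ gives the
\emph{augmented} complex.

\begin{theorem}\label{cohomology}
For every quasicoherent sheaf $\g$ and every $p$ we have
$H^p(A(\g))=H^p(X,\g)$.
\end{theorem}

\begin{proof}
For a point $y\in X$, let $\e_y$ be the direct image under
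$\Spec\oo_{X,y}\to X$ of the injective hull of the residue field. On a
noetherian scheme, every quasicoherent sheaf has a resolution by injective
$\oo_X$-modules which are direct sums of the sheaves $\e_y$
\cite[Ch.~II, 7.17 and 7.18]{RD}.

Let $y\in U_i$. Then $\ell_i\e_y=\e_y$, and each coherent subsheaf
$\h\subset\e_y$ is killed by a power of $J_i$. Hence, for any $T$,
$$
(L_jT)(\e_y)=0\quad(j<i),\qquad
(L_iT)(\e_y)=\varinjlim_{\h}T(\ell_i\h)=T(\e_y).
$$
So $A_\sigma(\e_y)=0$ unless $\sigma\subset[i,n]$, and the map
$A_\tau(\e_y)\to A_{\{i\}\cup\tau}(\e_y)$ is bijective for every
$\tau\subset[i+1,n]$, including $\tau=\varnothing$. Thus the augmented complex
of $\e_y$ is the cone of an isomorphism, and it is exact.

Now take a resolution $\g\to\mathcal I^\bullet$ as above, and form the double
complex $A^p(\mathcal I^s)$. For fixed $s$ it resolves $\Gamma(\mathcal I^s)$,
by the previous paragraph. For fixed $p$ it resolves $A^p(\g)$, by
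Proposition~\ref{exact}. Hence $A(\g)$ and $\Gamma(\mathcal I^\bullet)$ have the
same cohomology.
\end{proof}

\section{Intersections and the Krichever map}

\begin{defn}
Let $k$ be a field. We write $\M_n$ for the class of data
$$
q=\bigl(X,\ (Y_1,\ldots,Y_n),\ (z_1,\ldots,z_n),\ \f,\ e\bigr)
$$
of the following kind:
\begin{itemize}
\item $X=Y_0$ is a projective Cohen--Macaulay $k$-scheme of pure dimension $n$;
\item $Y_i$ is an ample Cartier divisor on $Y_{i-1}$ for $1\le i\le n$, and
$Y_n$ is a $k$-point $x$ at which all the $Y_i$ are smooth;
\item $z_1,\ldots,z_n\in\widehat\oo_{X,x}$ are formal parameters, and
$z_{n-i+1}$ is a formal equation of $Y_i$ on $Y_{i-1}$;
\item $\f$ is a vector bundle of rank $r$ on $X$, and $e$ is a basis of
$\widehat\f_x$ over $\widehat\oo_{X,x}$.
\end{itemize}
\end{defn}

Fix $q\in\M_n$. By Lemma~\ref{integral}, the results of \S3 and \S4 apply. We
have $\widehat\oo_{X,x}=k[[z_1,\ldots,z_n]]$, and in this ring $J_i$ generates
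the ideal $(z_{n-i+1},\ldots,z_n)$.

Put $K=k((z_1))\ldots((z_n))$ and $V=K^{\oplus r}$. For $\sigma\subset[0,n]$,
let $K_\sigma\subset K$ be the ring of series which contain no negative powers
of $z_{n-i}$ for any $i\in[0,n-1]\setminus\sigma$. In other words, for these
$i$ we replace $((z_{n-i}))$ by $[[z_{n-i}]]$ in the formula for $K$. Put
$V_\sigma=K_\sigma^{\oplus r}$, and note that $V_\sigma=V_{\sigma\cup\{n\}}$.

\begin{lemma}\label{local}
If $n\in\sigma$, then $A_\sigma(\g)=\g_x\otimes_{\oo_{X,x}}K_\sigma$, naturally
in the quasicoherent sheaf $\g$. These identifications are compatible with the
inclusions $K_\sigma\subset K_{\sigma'}$, with products, and with restriction
to $Y_1$.
\end{lemma}

\begin{proof}
We use induction on $\sharp\sigma$. Both sides commute with direct limits, so
let $\g$ be coherent. For $\sigma=\{n\}$ both sides are $\widehat\g_x$.
Otherwise put $i=\min\sigma$ and $\tau=\sigma\setminus\{i\}$. For a noetherian
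ring $C$ of series in $z_1,\ldots,z_{n-i-1}$ we have
$$
K_\tau=C[[z_{n-i},\ldots,z_n]],\qquad
K_\sigma=C((z_{n-i}))[[z_{n-i+1},\ldots,z_n]].
$$
So $K_\sigma$ is the $J_i$-adic completion of the noetherian ring
$D=K_\tau[z_{n-i}^{-1}]$. On the stalk of $\g/J_i^m\g$ at $x$, the functor
$\ell_i$ inverts a local equation of $Y_{i+1}$ on $Y_i$. In $\widehat\oo_{X,x}$
this equation is a unit times $z_{n-i}$ modulo $J_i$. Hence
$$
A_\sigma(\g)=\varprojlim_m\ \g_x\otimes(D/J_i^mD)=\g_x\otimes K_\sigma ,
$$
the last equality because $\g_x\otimes D$ is a finite $D$-module. Only the
canonical maps of localization and completion occur in this computation, which
gives the compatibilities.
\end{proof}

By means of $e$ we now have $A_\sigma(\f)=V_\sigma$ whenever $n\in\sigma$. For
arbitrary $\sigma$, we call the map $A_\sigma(\f)\to A_{[0,n]}(\f)=V$ the
\emph{expansion}.

\begin{defn}
Let $W=W(q)\subset V$ be the image of $A_{[0,n-1]}(\f)$ under the expansion.
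Let $B\subset K$ be the same subspace for the bundle $\oo_X$ with the basis $1$.
Put $\Phi_n(q)=(B,W)$.
\end{defn}

The expansion respects products, so
\begin{equation}\label{mult}
B\cdot B\subset B,\qquad B\cdot W\subset W .
\end{equation}

Let $n\ge1$. For $m\in\mathbb Z$ put $\f_m=\f(-mY_1)$ and
$\bar\f_m=\f_m/\f_{m+1}=\f_m|_{Y_1}$. Then
$$
q_m=\bigl(Y_1,\ (Y_2,\ldots,Y_n),\ (z_1,\ldots,z_{n-1})|_{Y_1},\ \bar\f_m,\
(z_n^me)|_{Y_1}\bigr)\in\M_{n-1}.
$$
We write $\bar K$, $\bar V$, $\bar V_\tau$ for the spaces of series which
belong to $q_m$, so that $K=\bar K((z_n))$. Put $K(m)=z_n^m\bar K[[z_n]]$ and
$V(m)=K(m)^{\oplus r}$. For a subspace $P\subset V$, taking the coefficient of
$z_n^m$ identifies
$$
\gr^mP=\frac{P\cap V(m)}{P\cap V(m+1)}
$$
with a subspace of $\bar V$. The same notation applies to subspaces of $K$.

\begin{theorem}\label{intersection}
Let $q\in\M_n$.
\begin{enumerate}
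\item For every $\sigma\subset[0,n-1]$, the expansion maps $A_\sigma(\f)$
isomorphically onto $W\cap V_\sigma$.
\item If $n\ge2$, then $\gr^mW=W(q_m)$ for all $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=0$ all the spaces equal $k^{\oplus r}$. Let
$n\ge1$. Take $\tau\subset[1,n-1]$ and put
$$
\sigma=\{0\}\cup\tau,\qquad M=A_\sigma(\f),\qquad M_m=A_\tau(\f_m).
$$
We prove item~1 for $\sigma$ and $\tau$ together.

\smallskip
\emph{Step 1: the expansion preserves the order in $z_n$.}
We have $M=A_\tau(\ell_0\f)$ and $\ell_0\f=\bigcup_m\f_m$. Since $A_\tau$ is
left exact, the $M_m$ form a decreasing filtration with union $M$, and there
are injections
\begin{equation}\label{graded}
M_m/M_{m+1}\hookrightarrow A_\tau(\bar\f_m).
\end{equation}
Moreover, $\bigcap_mM_m=0$. For $\tau\ne\varnothing$ this follows from item~2
of Proposition~\ref{exact}. For $\tau=\varnothing$ it holds because $X$ is
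integral, so that a non-zero section of $\f$ vanishes along $Y_1$ to finite
order.

By Lemma~\ref{local} we have a commutative square
$$
\begin{array}{ccc}
M_m&\longrightarrow&A_\tau(\bar\f_m)\\[2pt]
\downarrow&&\downarrow\\[2pt]
V(m)=A_{[1,n]}(\f_m)&\longrightarrow&A_{[1,n]}(\bar\f_m)=\bar V .
\end{array}
$$
The vertical arrows are the expansions for $q$ and $q_m$, and the lower arrow
takes the coefficient of $z_n^m$. The right arrow is injective by induction.
So, by \eqref{graded}, an element of $M_m\setminus M_{m+1}$ expands to an
element of $V(m)\setminus V(m+1)$. Hence $M$ embeds into $V$, and
\begin{equation}\label{strict}
M_m=M\cap V(m).
\end{equation}

Since $A_\tau(\f)=M_0$ and $V_\tau=V_\sigma\cap V(0)$, item~1 for $\tau$
follows from item~1 for $\sigma$. If $n=1$, we are done, since then $M=W$ and
$V_\sigma=V$. Let $n\ge2$. For $\tau\ne\varnothing$ the functor $A_\tau$ is
exact, so \eqref{graded} is bijective. The choice $\tau=[1,n-1]$ now gives
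item~2.

\smallskip
\emph{Step 2: the image.}
Put $P=W\cap V_\sigma$. The expansion of $M$ factors through $A_{[0,n-1]}(\f)$
and through $A_{\sigma\cup\{n\}}(\f)=V_\sigma$, so $M\subset P$. By item~2 and
the induction hypothesis,
\begin{equation}\label{squeeze}
\gr^mM\ \subset\ \gr^mP\ \subset\ W(q_m)\cap\bar V_\tau\ =\ A_\tau(\bar\f_m).
\end{equation}
The composite inclusion is \eqref{graded}. We must show that $M=P$.

\smallskip
\underline{Case 1}: $\tau\ne\varnothing$.
Here \eqref{graded} is bijective, so $\gr^mM=\gr^mP$ for all $m$. Given
$v\in P\cap V(m)$, choose successively $a_l\in M_l$, $l\ge m$, such that
$$
v-(a_m+\ldots+a_l)\in V(l+1).
$$
By item~2 of Proposition~\ref{exact}, applied to $\f_m$, there is $a\in M_m$
with $a-(a_m+\ldots+a_l)\in M_{l+1}$ for all $l$. Then $v-a$ lies in every
$V(l)$, so $v=a\in M$.

\smallskip
\underline{Case 2}: $\tau=\varnothing$.
Here $M=H^0(U_0,\f)$, and the last term of \eqref{squeeze} is
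$H^0(Y_1,\bar\f_m)$. By Serre's vanishing theorem for the ample divisor $Y_1$
\cite[Ch.~III, 5.3]{Ha}, there is $m_0$ such that $H^1(X,\f_{m+1})=0$ for
$m<m_0$. For these $m$ the map \eqref{graded} is bijective, so
$\gr^mM=\gr^mP$. Subtracting finitely many leading terms, we obtain
$$
P=M+\bigl(P\cap V(m_0)\bigr).
$$
The spaces $H^0(Y_1,\bar\f_m)$ have finite dimension, and they vanish for
$m\gg0$ by Lemma~\ref{negative}. So $P\cap V(m_0)$ has finite dimension by
\eqref{squeeze}, and $\dim_kP/M<\infty$.

Let $R=H^0(U_0,\oo_X)$. This is a Cohen--Macaulay domain of dimension $n\ge2$,
and $M$ is a projective $R$-module. The inclusion $M\subset P$ for the bundle
$\oo_X$ reads $R\subset B\cap K_\sigma$. So, by \eqref{mult}, $P$ is an
$R$-submodule of the $K$-vector space $V$, and hence is torsion free.
Lemma~\ref{hartogs} gives $M=P$.
\end{proof}

\begin{theorem}[Osipov]\label{main}
For $n\ge1$, the canonical map $\Phi_n\colon q\mapsto(B,W)$ from $\M_n$ to
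pairs of $k$-subspaces $B\subset K$, $W\subset V$ has the following properties.
\begin{enumerate}
\item The subspace $B$ determines the complex $A(\oo_X)$, whose cohomology is
$H^*(X,\oo_X)$.
\item The subspace $W$ determines the complex $A(\f)$, whose cohomology is
$H^*(X,\f)$.
\item $B\cdot B\subset B$ and $B\cdot W\subset W$.
\item Let $n\ge2$ and $m\in\mathbb Z$. Then $\gr^mB$ and $\gr^mW$ are the
subspaces which the construction in dimension $n-1$ attaches to
$\oo_X(-mY_1)|_{Y_1}$ and $\f(-mY_1)|_{Y_1}$, with the bases induced by $z_n^m$
and $z_n^me$. In particular, $\Phi_{n-1}(q_m)=(\gr^0B,\gr^mW)$.
\item Two data with the same image under $\Phi_n$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{local} and Theorem~\ref{intersection},
\begin{equation}\label{terms}
A_\sigma(\f)=
\begin{cases}
V_\sigma,&n\in\sigma,\\
W\cap V_\sigma,&n\notin\sigma,
\end{cases}
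\end{equation}
and the differential of $A(\f)$ is the alternating sum of the inclusions.
Together with Theorem~\ref{cohomology}, this proves item~2. Item~1 is the case
$\f=\oo_X$. Item~3 is \eqref{mult}. Item~4 is item~2 of
Theorem~\ref{intersection}, applied to $\oo_X$ and to $\f$.

For item~5 we rebuild $q$ from $(B,W)$. Write $k[[z]]=k[[z_1,\ldots,z_n]]$. By
\eqref{terms} for $\sigma=\{0\}$ and \eqref{strict} for $\tau=\varnothing$,
\begin{align*}
S_m&:=B\cap z_n^{-m}k[[z]]=H^0(X,\oo_X(mY_1)),\\
N_m&:=W\cap z_n^{-m}k[[z]]^{\oplus r}=H^0(X,\f(mY_1)).
\end{align*}
Products of sections are products of series. So $(B,W)$ determines the graded
ring $S=\bigoplus_{m\ge0}S_m$ and the graded module $N=\bigoplus_{m\ge0}N_m$.
Since $Y_1$ is ample on the projective scheme $X$, we have $X=\Proj S$ and
$\f=\widetilde N$ (\cite[\S\S4.5--4.6]{EGA}; see also \cite[Lemma~7]{P}).

As $Y_i$ is integral, a section $s\in S_m$ vanishes on $Y_i$ if and only if it
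vanishes on the formal neighbourhood of $x$ in $Y_i$. This means that
$$
z_n^ms\in(z_{n-i+1},\ldots,z_n)\,k[[z]].
$$
We thus recover the homogeneous ideals of all the $Y_i$, and in particular the
point $x$.

Finally, an element of $\oo_{X,x}$ or of $\f_x$ is a fraction $a/s$, where
$s\in S_m$ does not vanish at $x$, and $a\in S_m$ or $a\in N_m$ respectively.
Its Taylor series is the same fraction computed in $K$ or in $V$. So we know
the maps $\oo_{X,x}\to k[[z]]$ and $\f_x\to k[[z]]^{\oplus r}$. Their
completions are the isomorphisms which define $z_1,\ldots,z_n$ and $e$.
\end{proof}

\begin{remark}
In item~4 of \cite[Theorem~6]{O} the value of $\Phi_{n-1}$ is written as
$(\gr^mB,\gr^mW)$. For $m\ne0$ the first entry has to be read as above, as the
subspace of the twisted structure sheaf. Indeed, for a line in $\mathbb P^2$
one has $B=k[z_1^{-1}]((z_1^{-1}z_2))$ (see \cite{P}), and
$\gr^mB=z_1^{-m}k[z_1^{-1}]$ depends on $m$.
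\end{remark}

\begin{remark}
Since $V_\sigma\cap V_{\sigma'}=V_{\sigma\cap\sigma'}$, formula \eqref{terms}
gives $A_\sigma(\f)\cap A_{\sigma'}(\f)=A_{\sigma\cap\sigma'}(\f)$ inside $V$
for all $\sigma,\sigma'\subset[0,n]$. So it also contains the embedding and
intersection theorems \cite[Theorems~4 and~5]{O}.
\end{remark}

\end{document}
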